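# Singular Kirchhoff problems in Musielak–Orlicz spaces: strong singularities, and the exact parameter range in the local case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarnotta and Winkert found two positive solutions of a singular superlinear Kirchhoff problem in a Musielak–Orlicz space, for weak singularities and small values of the parameter. We allow singularities of any strength and give a necessary and sufficient condition for two finite-energy solutions to exist for small parameters. When the Kirchhoff coefficient is constant, we determine the whole parameter range: there are at least two solutions below a threshold, at least one at it, and none above it. This holds even when all solutions have infinite energy. The domain is any bounded open set, and the operator is only measurable in $x$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a nonempty bounded open set. We study

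$$
-m\Big(\int_\Omega H(x,|\nabla u|)\Big)\operatorname{div}\Big(\partial_sH(x,|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=\lambda f(u)+g(u),\quad u>0\ \text{ in }\Omega,\quad u=0\ \text{ on }\partial\Omega. \tag{$P_\lambda$}
$$

The model reactions are $f(s)=s^{-\gamma}$ and $g(s)=s^{r-1}$.

### 1.1 Known results

**Unbalanced growth.** Guarnotta and Winkert [GW], extending [PRV, AFMW], obtain two solutions of opposite energy sign for small $\lambda$. They assume that $\Omega$ is Lipschitz and that $m$ is nondecreasing. They also impose bounds on $m'$, $\partial^2_{ss}H$, $f'$ and $g'$, which force $\gamma<1$. The recent results [OP] (resonant $g$) and [EKR] (an anisotropic analogue) also require small $\lambda$. The optimal parameter range is listed as open in [EKR] for the problem studied there.

**Strong singularities.** On smooth domains, the solution of $-\Delta u=u^{-\gamma}$ has finite energy exactly when $\gamma<3$ [LM]. Sun and Zhang [SZ] explained this through a compatibility condition. Santos, Santos and Carvalho [SSC] showed that such a condition characterizes multiplicity for Kirchhoff problems with $H$ independent of $x$ and a *sublinear* perturbation, so that the energy is coercive.

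**The whole parameter range.** Threshold theorems of Ambrosetti–Brezis–Cerami type [ABC] are known for:

- the Laplacian with any $\gamma>0$, including critical growth [Ha, HSS];
- the $p$-Laplacian with $\gamma<1$ [GST];
- other operators with a good regularity theory, for example [PS, ML].

For the $p$-Laplacian with strong singularities, [BG] gives two solutions for small $\lambda$, and [GSS] gives a branch of solutions with global multiplicity in particular cases. The quasilinear proofs use regularity and comparison principles that are not available for general $H$.

### 1.2 Hypotheses

**(H)** $H(x,s)\ge0$ is measurable in $x$. For a.e. $x$ it is $C^1$ and strictly convex in $s\ge0$, with $H(x,0)=0$. With $h=\partial_sH$ and some $1<p\le q<\infty$,
$$pH\le sh\le qH,\qquad H(\cdot,1)\in L^1(\Omega),\qquad \operatorname{ess\,inf}H(\cdot,1)>0 .$$

We suppress $x$ and write
$$H(\xi)=H(x,|\xi|),\qquad a(\xi)=h(x,|\xi|)\frac{\xi}{|\xi|},\qquad \Phi(u)=\int H(\nabla u),\qquad Au=-\operatorname{div}a(\nabla u).$$
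Let $X\subset W_0^{1,p}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|u\|=\|\nabla u\|_{L^H}$. Throughout, we assume that $X\hookrightarrow L^\sigma(\Omega)$ continuously for a fixed $\sigma\in(q,\infty)$, and we put $\sigma'=\sigma/(\sigma-1)$. Any finite $\sigma\in(q,p^*]$ works.

**(M)** $m$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$, and $\liminf_{t\to\infty}m(t)>0$. For some $\theta\ge1$ we have $tm(t)\le\theta M(t)$, where $M(t)=\int_0^tm$. Put $\nu=q\theta$.

**(F)** $f:(0,\infty)\to(0,\infty)$ is continuous, $\liminf_{s\to0}f(s)>0$, and $f(s)=o(s^{p-1})$ as $s\to\infty$.

**(G)** $g:[0,\infty)\to[0,\infty)$ is continuous and $g(s)=o(s^{\nu-1})$ as $s\to0$. Let $G(s)=\int_0^sg$. As $s\to\infty$, we have $g(s)=o(s^{\sigma-1})$ and $G(s)/s^\nu\to\infty$. For some $c>0$ and all large $s$,
$$E(s):=sg(s)-\nu G(s)\ge c\big(s^p+g(s)^{\sigma'}\big).$$

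Condition (G) implies $\nu<\sigma$. It allows $g(s)=s^{\nu-1}\log(1+s)$, which violates the Ambrosetti–Rabinowitz condition.

The next condition limits the oscillation of $f$ near $0$, but not its size.

**(R)** For some $C>0$ and $\gamma_0\in(0,1)$, and all $0<s\le t\le1$,
$$tf(t)\le C(1+sf(s)),\qquad f(t)\le C(f(s)+t^{-\gamma_0}).$$

It holds if $f(s)\le Cs^{-\gamma_0}$ near $0$. It also holds if $f(s)$ and $sf(s)$ are both monotone near $0$. So it covers $s^{-\gamma}$ for every $\gamma>0$, and also $e^{1/s}$.

The compatibility condition is:

**(C)** There is $w_0\in X$ with $w_0>0$ a.e. and $\int w_0f(w_0)<\infty$.

A **weak solution** is a function $u\in X$, $u>0$ a.e., such that for every $\varphi\in X$ we have $f(u)\varphi\in L^1(\Omega)$ and
$$m(\Phi(u))\int a(\nabla u)\cdot\nabla\varphi=\int(\lambda f(u)+g(u))\varphi .$$

To allow infinite energy, we interpret the boundary condition as in [CD, HSS]. Let
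$$Y=\{0\le u\in W^{1,1}_{\rm loc}(\Omega):\ H(\nabla u)\in L^1_{\rm loc}(\Omega),\ (u-\tau)^+\in X\text{ for all }\tau>0\}\subset L^\sigma(\Omega).$$
For $m\equiv1$, a **generalized solution** is a function $u\in Y$ with $u>0$ a.e., $f(u)\in L^1_{\rm loc}$, and $Au=\lambda f(u)+g(u)$ in distributions.

### 1.3 New results

**Theorem 1.** *Assume (H), (M), (F), (G) and (R). The following are equivalent.*

*(a) Condition (C) holds.*

*(b) $(P_\lambda)$ has a weak solution for some $\lambda>0$.*

*(c) There is $\Lambda>0$ such that $(P_\lambda)$ has at least two weak solutions for every $\lambda\in(0,\Lambda)$.*

*All weak solutions are bounded. If $f\in L^1(0,1)$, then (C) holds, and $\Lambda$ and the solutions $u,v$ can be chosen so that $J_\lambda(u)<0<J_\lambda(v)$. Here $F(s)=\int_0^sf$ and $J_\lambda(u)=M(\Phi(u))-\int(\lambda F(u)+G(u))$.*

**Theorem 2.** *Let $m\equiv1$ and $\theta=1$. Assume (H), (F), (G), that $f$ is nonincreasing near $0$, and*

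**(U)** *for some $\ell>0$, the function $s\mapsto h(x,s)/s^\ell$ is nondecreasing for a.e. $x$.*

*Then there is $\lambda^*\in(0,\infty)$ such that $(P_\lambda)$ has*

- *at least two generalized solutions if $0<\lambda<\lambda^*$;*
- *at least one if $\lambda=\lambda^*$;*
- *none if $\lambda>\lambda^*$.*

*All generalized solutions are bounded. If (R) and (C) hold, they are all weak solutions. If (C) fails, they all have $\Phi(u)=\infty$.*

For example, Theorem 2 applies to $H=s^p+\omega(x)s^q$ with any $0\le\omega\in L^1(\Omega)$, to $g=s^{r-1}$ with $q<r<p^*$, and to $f=s^{-\gamma}$ with any $\gamma>0$. To my knowledge, it is new for general double phase operators even when $\omega$ is bounded and $\gamma<1$.

The criterion in Theorem 1 can be made explicit.

**Corollary 3.** *Let $\Omega$ be Lipschitz and $d=\operatorname{dist}(\cdot,\partial\Omega)$. Let $H=s^p+\omega(x)s^q$ with $c\,d^{\,b}\le\omega\le Cd^{\,b}$ for some $b\ge0$. Assume (M), and let $f=s^{-\gamma}$ and $g=s^{r-1}$ with $\gamma>0$ and $q\theta<r<p^*$. Put*
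$$\beta=\max\Big\{1-\frac1p,\ 1-\frac{1+b}q\Big\}.$$
*If $\gamma<1+1/\beta$, there are two weak solutions for all small $\lambda>0$. If $\gamma\ge1+1/\beta$, there is no weak solution for any $\lambda>0$.*

Section 7 shows that both theorems become false if $o(s^{\sigma-1})$ is replaced by $O(s^{\sigma-1})$ in (G). I do not claim a threshold theorem for nonconstant $m$.

**Theorem 1 contains the theorem of [GW].** Assume the hypotheses of [GW] and use its notation. Take $\theta=\eta+1$ and $\sigma\in(r_+,p^*)$. Then $\nu\le q\eta+l_++1<r_-$ and $sg\ge r_-G$, so $E\ge c\,sg$. Together with the power bounds on $g$, this gives (G). The power bounds on $f$ give (F), (R) and $f\in L^1(0,1)$. Condition (U) holds with $\ell=l_-$. Our two conditions on $H(\cdot,1)$ are used in [GW] as well, through its Theorem 2.5.

Besides admitting strong singularities, Theorem 1 removes the boundary regularity, the monotonicity of $m$, the compact embedding hypothesis, and all conditions on $m'$, $\partial_{ss}^2H$, $f'$ and $g'$.

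**Method.** We regularize $f$, as is customary, and estimate *differences* of energies, since the energies themselves may diverge. The main new tool is Proposition 8, a linear coercivity estimate around any bounded supersolution. It replaces $C^1$ regularity and the strong comparison principle. The idea of comparing a function with its truncation by a supersolution comes from [AT, Ha]. The argument for convergence of gradients is from [BM]. Condition (G) is a variant of the nonquadraticity condition of [CM].

## 2. Preliminaries

We use standard facts about Musielak–Orlicz spaces [HH]. By (H),
$$\min(t^p,t^q)H(\xi)\le H(t\xi)\le\max(t^p,t^q)H(\xi),$$
$$\min(\|u\|^p,\|u\|^q)\le\Phi(u)\le\max(\|u\|^p,\|u\|^q).$$
The spaces $L^H$, $L^{H^*}=(L^H)^*$ and $X$ are reflexive. Dominated convergence holds in $L^H$ and $L^{H^*}$. The map $a:L^H\to L^{H^*}$ is bounded and continuous, and $\Phi$ is convex and $C^1$ on $X$.

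Bounded sequences in $X$ have a.e. convergent subsequences. Reflexivity gives:

**(X)** If $(u_n)$ is bounded in $X$ and $u_n\to u$ a.e., then $u\in X$ and $u_n\rightharpoonup u$.

Compactly supported Lipschitz functions belong to $X$, by mollification. Hence, by (X), $T(u)\in X$ whenever $u\in X$ and $T$ is Lipschitz and piecewise $C^1$ with $T(0)=0$. In particular, $X\cap L^\infty$ is an algebra and $X$ is a lattice. The lattice operations are continuous, by dominated convergence.

Vitali's theorem gives:

**(V)** Let $(u_n)$ be bounded in $L^\sigma$ with $u_n\to u$ a.e. Let $\psi\in C(\mathbb R)$ satisfy $\psi(s)=o(|s|^{\sigma-1})$ at infinity, and let $\Psi'=\psi$. Then $\psi(u_n)\to\psi(u)$ in $L^{\sigma'}$ and $\Psi(u_n)\to\Psi(u)$ in $L^1$.

Since $a$ is continuous and strictly monotone in $\xi$,
$$(a(\xi_n)-a(\xi))\cdot(\xi_n-\xi)\to0\quad\Longrightarrow\quad\xi_n\to\xi. \tag{2.1}$$
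This yields:

**(S₊)** If $u_n\rightharpoonup u$ in $X$ and $\limsup\langle\Phi'(u_n),u_n-u\rangle\le0$, then $u_n\to u$ in $X$.

Indeed, (2.1) gives $\nabla u_n\to\nabla u$ a.e. along subsequences, and convexity gives $\limsup\Phi(u_n)\le\Phi(u)$. Now apply Fatou's lemma to $2^q(H(\nabla u_n)+H(\nabla u))-H(\nabla u_n-\nabla u)\ge0$.

For $0<\delta\le1$, the two cases $t\le\delta s$ and $t>\delta s$ give $h(s)t\le\delta sh(s)+q\delta^{1-q}H(t)$. Taking $\delta=\kappa y/q$, we obtain
$$qy^{q-1}h(s)t\le\kappa y^qsh(s)+C_{\kappa,q}H(t)\qquad(0\le y\le1,\ 0<\kappa\le q). \tag{2.2}$$

**Lemma 4.** *Let $u\in Y$ and $Au=\mu$ in distributions, with $0\le\mu\in L^1_{\rm loc}$.*

*(a) Call $\varphi\in X$ admissible if $\int_{\{\varphi\ne0\}}H(\nabla u)<\infty$. For admissible $\varphi$, we have $\mu\varphi\in L^1$ and $\int a(\nabla u)\cdot\nabla\varphi=\int\mu\varphi$.*

*(b) There is $C=C(q)$ such that, for all $k>0$ and $\eta\in X$ with $0\le\eta\le1$,*
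$$\int_{\{u<k\}}H(\nabla u)\eta^q+\int\mu\,(k-u)^+\eta^q\le C\,\Phi(k\eta), \tag{2.3}$$
$$\int\mu\,(1+u)^{1-q}\eta^q\le C\,\Phi(\eta). \tag{2.4}$$

*(c) For $y\in X$ and $\delta>0$, the function $(y-u-\delta)^+$ lies in $X$ and is admissible.*

*(d) If $\mu\le Cu^{\sigma-1}$ on $\{u>1\}$, then $u\in L^\infty$.*

*Proof.* (a) The identity holds for compactly supported Lipschitz functions, by mollification. We may assume $\varphi\ge0$. Take $\phi_n\in C_c^\infty$ with $\phi_n\to\varphi$ in $X$ and a.e.

If $\varphi$ is bounded and has compact support, choose $\zeta\in C_c^\infty$ with $\zeta\ge\varphi$, and pass to the limit with the test functions $\min(\phi_n^+,\zeta)$.

In general, use $\min(\phi_n^+,\varphi)$, which is covered by the previous case. These functions converge to $\varphi$ in $X$, and their gradients vanish a.e. on $\{\varphi=0\}$. So the left sides converge. Fatou's lemma gives $\mu\varphi\in L^1$, and dominated convergence applies to the right sides.

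(b) By approximation and Fatou's lemma, we may take $\eta$ Lipschitz with compact support. Let $\psi$ be bounded, Lipschitz and piecewise $C^1$ on $[0,\infty)$. The functions $\psi((u-\tau)^+)\eta^q$ are bounded in $X$ as $\tau\to0$. So $\psi(u)\eta^q$ lies in $X$ by (X), and it is admissible.

For (2.3), take $\psi(s)=(k-s)^+$ and use (2.2) with $y=\eta$, $t=k|\nabla\eta|$, $\kappa=1/2$. For (2.4), take $\psi(s)=(1+s)^{1-q}$ and use (2.2) with $y=\eta/(1+u)$, $t=|\nabla\eta|$, $\kappa=q-1$.

(c) Apply (2.3) with $k=2$ and $\eta=\min(y^+/\delta,1)$. Since also $(u-1)^+\in X$, we get $\int_{\{y>\delta\}}H(\nabla u)<\infty$. The functions $(y-(u-\tau)^+-\delta)^+\in X$ vanish outside $\{y>\delta\}$, so they are bounded in $X$. Let $\tau\to0$ and use (X).

(d) We use De Giorgi's iteration. For $K\ge1$ put
$$k_j=K(2-2^{-j}),\qquad z_j=(u-k_j)^+,\qquad y_j=\int z_j^\sigma .$$
On $\{z_{j+1}>0\}$ we have $u\le2^{j+2}z_j$. Testing with $z_{j+1}$ therefore gives $\Phi(z_{j+1})\le C2^{j\sigma}y_j$. If $y_0\le1$, it follows that
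$$y_{j+1}\le C\,2^{j\sigma^2/p}\,y_j^{\sigma/q},$$
with $C$ independent of $K$. Since $\sigma>q$ and $y_0\to0$ as $K\to\infty$, we get $y_j\to0$ for large $K$. Thus $u\le2K$. ∎

Part (d) proves the boundedness assertions of both theorems.

## 3. The regularized problem

Extend $g$ and $G$ by $0$ to $s<0$. For $0<\varepsilon<1$ and $s\in\mathbb R$, put
$$f_\varepsilon(s)=f(\max(s,\varepsilon)),\qquad F_\varepsilon(s)=\int_0^sf_\varepsilon,\qquad B(s)=\int_1^{\max(s,1)}f .$$
Then $B(s)=o(s^p)$ as $s\to\infty$. Define
$$I(u)=M(\Phi(u))-\int G(u),\qquad J_{\lambda,\varepsilon}(u)=I(u)-\lambda\int F_\varepsilon(u).$$
The functional $J_{\lambda,\varepsilon}$ is $C^1$ and, by (V), sequentially weakly lower semicontinuous. With $u^-=\max(-u,0)$,
$$\lambda f(\varepsilon)\int u^-\le-\langle J_{\lambda,\varepsilon}'(u),u^-\rangle. \tag{3.1}$$
So critical points are nonnegative.

Fix $\varphi_0\in C_c^\infty(\Omega)$ with $\varphi_0\ge0$ and $\varphi_0\ne0$. By (G) and Fatou's lemma,
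$$t^{-\nu}\int G(t\varphi_0)\to\infty\quad\text{as }t\to\infty. \tag{3.2}$$

**Lemma 5.** *For every $K>0$, the set of $u\in X$ satisfying*
$$\langle I'(u),u\rangle\ge-K,\qquad I(u)\le K\Big(\log(2+\|u\|)+\int B(u)\Big)$$
*is bounded.*

*Proof.* By (H) and (M), $\nu I(u)-\langle I'(u),u\rangle\ge\int E(u)$. By (G), $E-\nu KB\ge c\,g^{\sigma'}-C$ on $\mathbb R$. Hence both $\langle I'(u),u\rangle$ and $\int g(u)^{\sigma'}$ are at most $C\log(2+\|u\|)$. For $\|u\|\ge1$, Hölder's inequality gives
$$c\|u\|^p\le m(\Phi(u))\langle\Phi'(u),u\rangle=\langle I'(u),u\rangle+\int g(u)u\le C\|u\|\log(2+\|u\|).$$
Since $p>1$, this bounds $\|u\|$. ∎

**Lemma 6.** *$J=J_{\lambda,\varepsilon}$ satisfies the Cerami condition: if $J(u_n)$ is bounded and $(1+\|u_n\|)J'(u_n)\to0$, then $(u_n)$ has a convergent subsequence.*

*Proof.* By (3.1), $\int u_n^-\to0$, so $\langle I'(u_n),u_n\rangle$ is bounded below. Also $F_\varepsilon\le F_\varepsilon(1)+B$. By Lemma 5, $(u_n)$ is bounded. Along a subsequence, $u_n\rightharpoonup u$ and $u_n\to u$ a.e. Then (V) gives
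$$m(\Phi(u_n))\langle\Phi'(u_n),u_n-u\rangle\to0 .$$
If $\liminf\Phi(u_n)=0$, a subsequence converges to $0$. Otherwise $\liminf m(\Phi(u_n))>0$ and (S₊) applies. ∎

We use the mountain pass theorem in the following form [BBF]. Suppose a $C^1$ functional satisfies the Cerami condition, and its minimax value over paths joining two points exceeds its values at both points. Then that minimax value is a critical value.

**Lemma 7.** *Let $\varepsilon_n\to0$, $\lambda_n\to\lambda>0$ and $m_n\to m_\infty\in(0,\infty)$. Let $0\le u_n\in X$ be bounded in $L^\sigma$ and satisfy*
$$m_nAu_n=\lambda_nf_{\varepsilon_n}(u_n)+g(u_n).$$
*Then a subsequence converges a.e. to some $u\in Y$ with $u>0$ a.e., $f(u)\in L^1_{\rm loc}$ and $m_\infty Au=\lambda f(u)+g(u)$.*

*Proof.* Put $\mu_n=Au_n$. For each $\tau>0$,
$$\mu_n\le C_\tau u_n^{\sigma-1}\quad\text{on }\{u_n\ge\tau\}. \tag{3.3}$$
Testing with $(u_n-\tau)^+$ shows that these functions are bounded in $X$. By a diagonal argument and (X), a subsequence converges a.e. to a function $u\ge0$ with $(u-\tau)^+\in X$ for all $\tau>0$.

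Let $\Omega'\Subset\Omega$. By (2.3) with $k=2$, and the bound on $(u_n-1)^+$, the gradients $\nabla u_n$ are bounded in $L^H(\Omega')$. So $u\in Y$ and $\nabla u_n\rightharpoonup\nabla u$ in $L^H(\Omega')$.

By (2.3) with $k=2\tau\le1$,
$$\int_{\Omega'\cap\{u_n<\tau\}}\mu_n\le C_{\Omega'}\tau^{p-1}. \tag{3.4}$$
Since $\mu_n\ge c>0$ on $\{u_n<1\}$, Fatou's lemma gives $|\Omega'\cap\{u<\tau\}|\le C\tau^{p-1}$. Hence $u>0$ a.e., and
$$\mu_n\to\mu:=(\lambda f(u)+g(u))/m_\infty\quad\text{a.e.}$$
By (3.3) and (3.4), $(\mu_n)$ is uniformly integrable on $\Omega'$. So $\mu_n\to\mu$ in $L^1_{\rm loc}$.

Let $T(s)=\max(-1,\min(s,1))$ and $0\le\eta\in C_c^\infty$. Replacing $u$ by $(u-\tau)^+$ and using (X), we see that $\eta T(u_n-u)\in X$. Put $S_n=\{|u_n-u|<1\}$. Testing with $\eta T(u_n-u)$ gives
$$
\begin{aligned}
\int_{S_n}\eta\,(a(\nabla u_n)-a(\nabla u))\cdot\nabla(u_n-u)
={}&\int\mu_n\eta\,T(u_n-u)-\int T(u_n-u)\,a(\nabla u_n)\cdot\nabla\eta\\
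&-\int_{S_n}\eta\,a(\nabla u)\cdot\nabla(u_n-u).
\end{aligned}
$$
The first term on the right tends to $0$ by the $L^1_{\rm loc}$ convergence of $\mu_n$. The second does because $T(u_n-u)\nabla\eta\to0$ in $L^H$. The third does because $1_{S_n}\eta\,a(\nabla u)$ converges strongly in $L^{H^*}$.

By (2.1), $\nabla u_n\to\nabla u$ a.e. along a subsequence. Therefore $a(\nabla u_n)\rightharpoonup a(\nabla u)$ in $L^{H^*}(\Omega')$, and $Au=\mu$. ∎

## 4. Proof of Theorem 1

The implication (c)⇒(b) is trivial. For (b)⇒(a), take $w_0$ to be the solution. Now assume (C).

By (R) and (F), uniformly in $\varepsilon$,
$$tf_\varepsilon(t)\le C(1+sf(s))\qquad(0<s\le t\le1), \tag{4.1}$$
$$f_\varepsilon(t)\le C\big(f_\varepsilon(s)+t^{-\gamma_0}+t^{p-1}\big)\qquad(0\le s\le t,\ t>0). \tag{4.2}$$

**Step 1: normalizing the energy.** The function $M(t)/t^\theta$ is nonincreasing. Hence $M(\Phi(u))\le M(1)(1+\|u\|^\nu)$ for all $u$, and $M(\Phi(u))\ge M(1)\|u\|^\nu$ for $\|u\|\le1$. Also, $G(s)\le\delta|s|^\nu+C_\delta|s|^\sigma$ for every $\delta>0$. So there are $0<r<R<1$ and $\alpha>0$ with
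$$I(u)\ge4\alpha\ \text{ if }\|u\|=R,\qquad I(u)\le\alpha\ \text{ if }\|u\|\le r .$$

Let $\Theta_\varepsilon=\max_{\|z\|\le r}\int F_\varepsilon(z)$. By (V) the maximum is attained, at some $z_\varepsilon\ge0$. We claim that, with $C_1$ independent of $\varepsilon$,
$$\int F_\varepsilon(u)\le\Theta_\varepsilon+C_1\log(2+\|u\|)+\int B(u)\qquad(u\in X). \tag{4.3}$$

We may assume $u\ge0$. Replacing $w_0$ by $\min(w_0,\tau)$ with $\tau$ small preserves (C) and gives $\|w_0\|\le r/2$. Put $t=r/(2+2\|u\|)$ and $z=w_0+tu$, so that $\|z\|\le r$. Where $u>z$, we have $z\ge w_0$ and $u/z\le1/t$. So (4.1) gives
$$F_\varepsilon(u)-F_\varepsilon(z)\le C(1+w_0f(w_0))\log(1/t)+B(u).$$
This inequality is trivial where $u\le z$. Integrating it proves (4.3).

**Step 2: two critical points.** By (4.3), there is $C_2>0$ with $\int F_\varepsilon(u)\le\Theta_\varepsilon+C_2$ for $\|u\|\le R$. Fix $0<\lambda<\Lambda:=\alpha/C_2$, and put $\tilde J_\varepsilon=J_{\lambda,\varepsilon}+\lambda\Theta_\varepsilon$. Then $\tilde J_\varepsilon(z_\varepsilon)\le\alpha$, and $\tilde J_\varepsilon\ge3\alpha$ on the sphere $\|u\|=R$. Since $F_\varepsilon$ and $G$ are nondecreasing,
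$$\tilde J_\varepsilon(z_\varepsilon+t\varphi_0)\le C(1+t^\nu)-\int G(t\varphi_0)\qquad(t\ge0).$$
The right side is independent of $\varepsilon$ and tends to $-\infty$ by (3.2).

Minimization on the ball $\|u\|\le R$ and the mountain pass theorem now give critical points $u_\varepsilon,v_\varepsilon\ge0$ with
$$\tilde J_\varepsilon(u_\varepsilon)\le\alpha,\qquad3\alpha\le\tilde J_\varepsilon(v_\varepsilon)\le C. \tag{4.4}$$
Every critical point $y$ satisfies $\langle I'(y),y\rangle\ge0$. By (4.3), (4.4) and Lemma 5, both families are bounded in $X$.

**Step 3: strong convergence.** Let $\varepsilon_n\to0$, and let $(y_n)$ be either $(u_{\varepsilon_n})$ or $(v_{\varepsilon_n})$. Along a subsequence, $y_n\rightharpoonup y$, $y_n\to y$ a.e., and $m_n:=m(\Phi(y_n))\to m_\infty$. Testing with $|\varphi|$ gives
$$\lambda\int f_{\varepsilon_n}(y_n)|\varphi|\le Cm_n\|\varphi\|\qquad(\varphi\in X). \tag{4.5}$$
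By (F), $\liminf f_{\varepsilon_n}(y_n)>0$ a.e. So Fatou's lemma gives $m_\infty>0$.

By Lemmas 7 and 4(a), $y>0$ a.e., and $m_\infty Ay=\lambda f(y)+g(y)$ holds against all test functions in $X$. In particular, $yf(y)\in L^1$. By (V),
$$m_n\langle\Phi'(y_n),y_n-y\rangle\le\lambda\int f_{\varepsilon_n}(y_n)(y_n-y)^++o(1).$$
The integrand tends to $0$ a.e. By (4.1) and (F), it is at most $C(1+yf(y)+y_n^p)$, which is uniformly integrable. So (S₊) gives $y_n\to y$ in $X$. Therefore $m_\infty=m(\Phi(y))$, and $y$ is a weak solution.

**Step 4: the limits differ.** Along a common subsequence, $u_n:=u_{\varepsilon_n}\to u$ and $v_n:=v_{\varepsilon_n}\to v$ in $X$. Suppose $u=v$. By (4.2),
$$F_{\varepsilon_n}(u_n)-F_{\varepsilon_n}(v_n)\le C\big(f_{\varepsilon_n}(v_n)|u_n-v_n|+|u_n-v_n|^{1-\gamma_0}+|u_n^p-v_n^p|\big).$$
By (4.5) and strong convergence, the integral of the right side tends to $0$. Also $I(v_n)-I(u_n)\to0$. Hence
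$$\limsup\big(\tilde J_{\varepsilon_n}(v_n)-\tilde J_{\varepsilon_n}(u_n)\big)\le0,$$
which contradicts (4.4). This proves (c).

**Step 5: energy signs.** Let $f\in L^1(0,1)$. Then we can choose $\varepsilon_n\to0$ with $\varepsilon_nf(\varepsilon_n)\to0$. By (R), $sf(s)$ is bounded on $(0,1]$. So (C) holds with $w_0=\operatorname{dist}(\cdot,\partial\Omega)$, which lies in $X$ by (X).

Moreover, $F_{\varepsilon_n}\to F$ uniformly on $[0,\infty)$. Thus $\Theta:=\sup_n\Theta_{\varepsilon_n}$ is finite, and it does not depend on $\lambda$. Decrease $\Lambda$ so that $\Lambda\Theta\le\alpha$. Then (4.4) gives $J_\lambda(v)\ge2\alpha>0$. Since $u_n$ minimizes on the ball, for small $t>0$ we have
$$J_\lambda(u)\le J_\lambda(t\varphi_0)\le Ct^p-c\lambda t<0. \qquad∎$$

## 5. Coercivity around a bounded supersolution

Put
$$D(\xi,\zeta)=H(\xi+\zeta)-H(\xi)-a(\xi)\cdot\zeta\ \ge0 .$$
In general $D(\xi,\zeta)$ does not control $H(\zeta)$. For $H=s^p$ with $p<2$, it tends to $0$ as $|\xi|\to\infty$. An integrated bound nevertheless holds when $\xi$ is the gradient of a bounded supersolution.

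**Proposition 8.** *Assume (H) and (U). Let $u\in Y\cap L^\infty$ with $0\le Au\in L^1_{\rm loc}$, and let $\delta>0$. There is $C=C(q,\ell,\delta,\|u\|_\infty)$ such that*
$$\Phi\big((w-\delta)^+\big)\le C\int D(\nabla u,\nabla w)\qquad\text{for all }w\in X .$$

*Proof.* We may assume $\ell\le1/2$. Let $s=|\xi|\ge t=|\xi'|$ with $s>0$, and let $\phi$ be the angle between $\xi$ and $\xi'$. By (U),
$$h(s)-h(t)\ge h(s)\big(1-(t/s)^\ell\big)\ge\ell\,h(s)(s-t)/s .$$
Therefore
$$
\begin{aligned}
(a(\xi)-a(\xi'))\cdot(\xi-\xi')&=(h(s)-h(t))(s-t)+(h(s)t+h(t)s)(1-\cos\phi)\\
&\ge\ell\,\frac{H(s)}{s^2}\,|\xi-\xi'|^2 .
\end{aligned}
$$
Now $D(\xi,\zeta)=\int_0^1(a(\xi+\tau\zeta)-a(\xi))\cdot\zeta\,d\tau$. For $\tau\in[1/2,1]$ we have
$$|\zeta|/4\le\max(|\xi|,|\xi+\tau\zeta|)\le|\xi|+|\zeta| .$$
Hence $D(\xi,\zeta)\ge cH(\zeta)|\zeta|^2/(|\xi|+|\zeta|)^2$. Separating the cases $|\zeta|\le\kappa|\xi|$ and $|\zeta|>\kappa|\xi|$, we obtain
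$$H(\zeta)\le\kappa H(\xi)+C\kappa^{-2}D(\xi,\zeta)\qquad(0<\kappa\le1). \tag{5.1}$$

We absorb the first term on the right by an iteration of Giaquinta–Giusti type, carried out over the level sets of $w$. Put
$$k_j=2^{-j}\delta,\qquad e_j=\int_{\{w>k_j\}}H(\nabla w)\le\Phi(w),\qquad\mathcal D=\int D(\nabla u,\nabla w).$$
Apply (2.3) with $k=\|u\|_\infty+\delta$ and $\eta=\min\{1,(w-k_{j+1})^+/k_{j+1}\}$. Since $\eta=1$ on $\{w>k_j\}$,
$$\int_{\{w>k_j\}}H(\nabla u)\le C_02^{jq}e_{j+1},$$
where $C_0\ge1$ depends only on $q$, $\delta$ and $\|u\|_\infty$.

Let $\vartheta=4^{-q}/2$. Integrate (5.1) over $\{w>k_j\}$ with $\kappa=\vartheta2^{-jq}/C_0$. This gives
$$e_j\le\vartheta e_{j+1}+C4^{jq}\mathcal D .$$
Thus $e_0\le\vartheta^n\Phi(w)+C\mathcal D\sum_{j<n}2^{-j}$. Let $n\to\infty$. ∎

## 6. Proof of Theorem 2

Here $M(t)=t$ and $\nu=q$. Let $f$ be nonincreasing on $(0,s_0]$, with $s_0\le1$. We always take $\varepsilon<s_0$. Define
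$$\psi_\lambda(s)=g(s)+\lambda\big(f(\max(s,s_0))-f(s_0)\big),\qquad\Psi_\lambda(s)=\int_0^s\psi_\lambda .$$
The function $\psi_\lambda$ is continuous on $\mathbb R$ and independent of $\varepsilon$. Both $\lambda f+g-\psi_\lambda$ and $\lambda f_\varepsilon+g-\psi_\lambda$ are nonincreasing. So $J_{\lambda,\varepsilon}+\int\Psi_\lambda$ is convex. Consequently, for every critical point $y$ of $J_{\lambda,\varepsilon}$ and every $z\in X$,
$$J_{\lambda,\varepsilon}(y)-J_{\lambda,\varepsilon}(z)\le\int\big[\Psi_\lambda(z)-\Psi_\lambda(y)-\psi_\lambda(y)(z-y)\big]. \tag{6.1}$$

Let $S$ be the set of $\lambda>0$ for which a generalized solution exists, and let $\lambda^*=\sup S$.

**Step 1: $S$ is bounded.** Apply (2.4) with a fixed $\eta\ne0$. For every $\lambda\in S$,
$$\inf_{s>0}\frac{\lambda f(s)+g(s)}{(1+s)^{q-1}}\le C .$$
For large $s$ we have $g(s)/s^{q-1}\ge qG(s)/s^q\to\infty$. Also, $f$ has a positive lower bound on each interval $(0,L]$. So the infimum tends to $\infty$ with $\lambda$, and $S$ is bounded.

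**Step 2: $S$ is nonempty.** Let $\tau>0$ and $\varepsilon<\tau$. The equation
$$Ay=(\lambda f_\varepsilon+g)(\min(y,2\tau))$$
has a bounded positive right side. Global minimization gives a solution $0\le y\in X$.

Put $b=\max_{[\tau,2\tau]}(\lambda f+g)$ and $V(k)=|\{y>k\}|$. For $k\ge\tau$ and $z=(y-k)^+$,
$$\Phi(z)\le b\int z\le Cb\,\|z\|\,V(k)^{1/\sigma'} .$$
If $b$ is below a fixed constant $b_0$, this forces $\|z\|\le1$. Then $\|z\|^{q-1}\le CbV(k)^{1/\sigma'}$. Hence, for $k'>k\ge\tau$,
$$V(k')\le C\,b^{\sigma/(q-1)}(k'-k)^{-\sigma}\,V(k)^{(\sigma-1)/(q-1)} .$$
The last exponent exceeds $1$. Stampacchia's lemma gives $y\le\tau+Cb^{1/(q-1)}$, with $C$ independent of $\tau,\lambda,\varepsilon$.

Since $g(s)=o(s^{q-1})$ at $0$, we can choose first $\tau$ and then $\lambda$ so that $b\le b_0$ and $Cb^{1/(q-1)}\le\tau$. Then $y\le2\tau$, so the truncation is inactive. Letting $\varepsilon\to0$ and using Lemma 7 gives $\lambda\in S$.

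Thus $0<\lambda^*<\infty$, and there is no solution for $\lambda>\lambda^*$.

**Step 3: an a priori bound.** *For every $K\ge0$ there is $C_K$ with the following property. If $\lambda\le\lambda^*$ and $y$ is a critical point of $J_{\lambda,\varepsilon}$ with*
$$J_{\lambda,\varepsilon}(y)\le J_{\lambda,\varepsilon}(\min(y,1))+K,$$
*then $\|y\|_\sigma\le C_K$.*

Let $z=(y-1)^+$. The hypothesis gives
$$\Phi(z)\le K+\int_{\{y>1\}}\big(\lambda B(y)+G(y)\big).$$
Testing the equation with $z$ gives $\int g(y)z\le q\Phi(z)$. Combining the two,
$$\int_{\{y>1\}}\big(E(y)-g(y)-q\lambda^*B(y)\big)\le qK .$$
Since $g+B=o(s^p+g^{\sigma'})$ at infinity, (G) yields $\int(y^p+g(y)^{\sigma'})\le C$. Testing with $z$ once more,
$$\Phi(z)\le\int_{\{y>1\}}(\lambda f(y)+g(y))z\le C+C\|z\| .$$
This bounds $\|z\|$, and hence $\|y\|_\sigma$.

**Step 4: a local minimum with a uniform barrier.** Fix $\lambda\in(0,\lambda^*)$. Choose $\bar\lambda\in S$ with $\bar\lambda>\lambda$, and a generalized solution $\bar u$ of $(P_{\bar\lambda})$. By Lemma 4(d), $L:=\|\bar u\|_\infty<\infty$.

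The function $\lambda f+g-\psi_\lambda$ is nonincreasing, $\psi_\lambda$ is uniformly continuous on $[0,L+1]$, and $\inf_{(0,L]}f>0$. So there is $\delta\in(0,1/3)$ with
$$(\lambda f+g)(s+t)\le(\bar\lambda f+g)(s)\qquad(0<s\le L,\ 0\le t\le3\delta). \tag{6.2}$$

Let $\varepsilon<\delta$ and write $J=J_{\lambda,\varepsilon}$. The constants $c,C,r,\alpha$ below do not depend on $\varepsilon$. For $y\in X$ put
$$w=(y-\bar u-\delta)^+,\qquad P(y)=\|(w-\delta)^+\|_\sigma .$$
The function $P$ is continuous on $X$. By Lemma 4(c), $w\in X$ is admissible in the equation for $\bar u$. Also,
$$y-w=\min(y,\bar u+\delta)\in\mathcal K:=\{z\in X:\ z\le\bar u+\delta\}.$$

On $\{w>0\}$ we have $y=\bar u+\delta+w$. Using the equation for $\bar u$, and $f_\varepsilon=f$ on $[\delta,\infty)$, we find
$$J(y)-J(y-w)=\int D(\nabla\bar u,\nabla w)+\int_\Omega\int_0^{w}\big[(\bar\lambda f+g)(\bar u)-(\lambda f+g)(\bar u+\delta+t)\big]\,dt\,dx .$$
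By (6.2), the bracket is nonnegative for $t\le2\delta$. For $t>2\delta$, it is at least $-Ct^{\sigma-1}$. On $\{w>2\delta\}$ we have $w\le2(w-\delta)$. Proposition 8 now gives
$$
\begin{aligned}
J(y)-J(y-w)&\ge c\,\Phi((w-\delta)^+)-CP(y)^\sigma\\
&\ge c\min\big(P(y)^p,P(y)^q\big)-CP(y)^\sigma .
\end{aligned}
$$
Since $\sigma>q$, there are $r\in(0,1)$ and $c>0$ such that
$$J(y)\ge\inf_{\mathcal K}J+cP(y)^q\qquad\text{whenever }P(y)\le r. \tag{6.3}$$

The set $\mathcal K$ is nonempty, closed and convex, and $J\ge\Phi-C_\varepsilon$ on it. So $J$ has a minimizer $u_\varepsilon$ on $\mathcal K$, and $P(u_\varepsilon)=0$. By (6.3), $u_\varepsilon$ minimizes $J$ on the open set $\{P<r\}$. It is therefore a critical point, and $0\le u_\varepsilon\le L+1$. With $\alpha=cr^q$,
$$J\ge J(u_\varepsilon)+\alpha\quad\text{on }\{P=r\}.$$

**Step 5: two solutions for $\lambda<\lambda^*$.** By (2.3) with $k=L+2$, the integral $\int_{\operatorname{supp}\varphi_0}H(\nabla u_\varepsilon)$ is bounded independently of $\varepsilon$. Hence
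$$J(u_\varepsilon+t\varphi_0)-J(u_\varepsilon)\le C(1+t^q)-\int G(t\varphi_0)\qquad(t\ge0).$$
For large $t$ this is negative, and then $P(u_\varepsilon+t\varphi_0)>r$ by (6.3). Every path from $u_\varepsilon$ to this point meets $\{P=r\}$. The mountain pass theorem gives a critical point $v_\varepsilon\ge0$ with
$$\alpha\le J(v_\varepsilon)-J(u_\varepsilon)\le C. \tag{6.4}$$

Apply (6.1) with $y=u_\varepsilon$ and $z=\min(v_\varepsilon,1)$. Both functions take values in $[0,L+1]$, so $J(u_\varepsilon)\le J(\min(v_\varepsilon,1))+C$. By (6.4) and Step 3, $(v_\varepsilon)$ is bounded in $L^\sigma$.

By Lemma 7, along a sequence $\varepsilon\to0$, the functions $u_\varepsilon$ and $v_\varepsilon$ converge a.e. to generalized solutions $u$ and $v$ of $(P_\lambda)$. Apply (6.1) with $y=v_\varepsilon$ and $z=u_\varepsilon$, and pass to the limit using (6.4) and (V):
$$0<\alpha\le\int\big[\Psi_\lambda(u)-\Psi_\lambda(v)-\psi_\lambda(v)(u-v)\big].$$
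Hence $u\ne v$.

**Step 6: a solution at $\lambda^*$.** Let $\lambda_n\uparrow\lambda^*$ with $\lambda_n<\lambda^*$. Let $u_n$ be the minimizer from Step 4 for $\lambda_n$ and some sufficiently small $\varepsilon_n<1/n$. The function $\min(u_n,1)$ belongs to the corresponding set $\mathcal K$. So Step 3 applies with $K=0$, and $(u_n)$ is bounded in $L^\sigma$. Lemma 7 gives $\lambda^*\in S$.

**Step 7: finite or infinite energy.** Let $u$ be a generalized solution. If $\Phi(u)<\infty$, then $u\in X$, by (X) applied to $(u-\tau)^+$. By Lemma 4(a), $u$ is then a weak solution, and (C) holds with $w_0=u$.

Conversely, assume (R) and (C). By convexity,
$$H(\nabla u)\le H(\nabla w_0)+a(\nabla u)\cdot\nabla(u-w_0).$$
Testing with $(w_0-u-\tau)^+$, which is admissible by Lemma 4(c), gives
$$\int_{\{u<w_0-\tau\}}H(\nabla u)\le\Phi(w_0).$$
The function $(u-w_0-\tau)^+=((u-\tau)^+-w_0)^+$ is also admissible. Testing with it, and using (R) and the boundedness of $u$, gives
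$$
\begin{aligned}
\int_{\{u>w_0+\tau\}}H(\nabla u)&\le\Phi(w_0)+\int_{\{u>w_0\}}(\lambda f(u)+g(u))u\\
&\le\Phi(w_0)+C\int(1+w_0f(w_0)).
\end{aligned}
$$
Let $\tau\to0$. Since $\nabla u=\nabla w_0$ a.e. on $\{u=w_0\}$, we conclude that $\Phi(u)<\infty$. ∎

## 7. The explicit exponent, and failure at critical growth

*Proof of Corollary 3.* Take $\sigma\in(r,p^*)$. By Theorem 1, it suffices to decide when (C) holds. On a Lipschitz domain, $\int d^{-t}<\infty$ if and only if $t<1$.

Suppose $\beta(\gamma-1)<1$. Choose $t\in(\beta,1)$ with $t(\gamma-1)<1$. Then $\Phi(d^t)<\infty$, so $d^t\in X$ by (X). Condition (C) holds with $w_0=d^t$.

Suppose $\beta(\gamma-1)\ge1$ and that (C) holds. Write $\beta=1-(1+b_1)/p_1$, where $(p_1,b_1)$ is $(p,0)$ or $(q,b)$. Since $\beta>0$, we have $b_1<p_1-1$. In this range, Nečas' Hardy inequality on Lipschitz domains [Ne] states that
$$\int|\varphi|^{p_1}d^{\,b_1-p_1}\le C\int|\nabla\varphi|^{p_1}d^{\,b_1}\qquad(\varphi\in C_c^\infty(\Omega)).$$
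It extends to $X$ by density. So $y=w_0/d^\beta$ satisfies $\int y^{p_1}/d<\infty$. Also,
$$\int y^{1-\gamma}/d\le C\int w_0^{1-\gamma}<\infty .$$
Since $y^{p_1}+y^{1-\gamma}\ge1$, we get $\int d^{-1}<\infty$, a contradiction. ∎

The next example uses a weighted Pohozaev identity, in the spirit of [HY].

**Proposition 9.** *Let $\Omega$ be the unit ball of $\mathbb R^6$. For all small $\lambda>0$, the problem*
$$-\operatorname{div}\big((1+|x|^2)\nabla u\big)=\lambda+u^2,\qquad u>0,\quad u\in H_0^1(\Omega),$$
*has exactly one solution.*

Here $p=q=2$, $\sigma=3$, and $m\equiv f\equiv1$. All hypotheses of Theorems 1 and 2 hold, as does (C), except that $g(s)=s^{\sigma-1}$ is not $o(s^{\sigma-1})$. Lemma 4(d) and Step 7 above still apply, so generalized solutions are weak solutions.

*Proof.* The implicit function theorem gives a solution $u_\lambda$ with $\|u_\lambda\|_{C^{2,1/2}}=O(\lambda)$. It is positive by the maximum principle. Any solution $u$ is bounded by Lemma 4(d), and hence lies in $C^2(\overline\Omega)$ by linear regularity theory.

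The difference $v=u-u_\lambda$ solves
$$-\operatorname{div}\big((1+|x|^2)\nabla v\big)=2u_\lambda v+v^2 .$$
Multiply by $x\cdot\nabla v+2v$ and integrate by parts. The cubic terms cancel, and we get
$$\int_{\partial\Omega}|\nabla v|^2+\int_\Omega|x|^2|\nabla v|^2=\int_\Omega(2u_\lambda+x\cdot\nabla u_\lambda)v^2\le C\lambda\int_\Omega v^2 .$$
On the other hand, $6\int v^2=-2\int v\,x\cdot\nabla v$, which implies $9\int v^2\le\int|x|^2|\nabla v|^2$. Thus $v=0$ when $C\lambda<9$. ∎
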